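\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks*}{Remarks}

\setlist[enumerate]{leftmargin=*,label=\rm{(\arabic*)}}
\allowdisplaybreaks

\title{Hutchinson intervals and a rule of signs\\ for second quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hutchinson proved that a power series with positive coefficients has only real zeros if all of its second quotients lie in $[4,\infty)$. We determine all compact intervals with this property, for entire functions and for polynomials of each degree at least four. This completes work of Katkova, Lobova, and Vishnyakova and of Nguyen and Vishnyakova. More generally, we let each quotient vary in an interval of its own, and show that all of the resulting series belong to the Laguerre--P\'olya class as soon as two of them do. The main tool is that, in logarithmic coordinates, the second quotients have a totally positive Jacobian matrix with respect to the ratios of consecutive zeros. This also yields a nonlinear rule of signs.
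\end{abstract}

\maketitle

\section{Introduction and statement of results}

For $2\le n\le\infty$, a \emph{positive series of degree $n$} is a polynomial or formal power series $f(z)=\sum_{k=0}^n a_kz^k$ in which every $a_k$ is positive. Its \emph{second quotients} are
\begin{equation*}
	q_k(f):=\frac{a_{k-1}^2}{a_{k-2}a_k}\qquad(2\le k\le n).
\end{equation*}
They determine $f$ up to the substitutions $f(z)\mapsto cf(\lambda z)$ with $c,\lambda>0$. We call $f$ \emph{hyperbolic} if it lies in the Laguerre--P\'olya class of type I, that is, if
\begin{equation}\label{eq:LP}
	f(z)=a_0e^{\gamma z}\prod_{i}(1+\xi_iz),\qquad \gamma\ge0,\quad \xi_1\ge\xi_2\ge\ldots>0,\quad \sum_i\xi_i<\infty.
\end{equation}
For polynomials, and for entire functions of order less than one, this just says that all zeros are real. The ratios of consecutive zeros are denoted by $r_k(f):=\xi_{k-1}/\xi_k$.

Extending work of Hardy and Petrovitch, Hutchinson \cite{Hu} showed that $f$ is hyperbolic if $q_k(f)\ge4$ for all $k$. The constant $4$ cannot be lowered. On the other hand, the partial theta function
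\begin{equation*}
	\sum_{k\ge0}\alpha^{-\frac{k(k-1)}2}z^k,
\end{equation*}
all of whose second quotients equal $\alpha$, is hyperbolic exactly for $\alpha\ge q_\infty=3.2336\ldots$. This was proved by Katkova, Lobova, and Vishnyakova \cite{KLV}; see also Kostov and Shapiro \cite{KS}. Th\'ese two facts suggest that the lower bound $4$ can be relaxed in exchange for an upper bound.

For $1<\alpha\le\beta$, we call $[\alpha,\beta]$ a \emph{Hutchinson interval in degree $n$} if every positive series of degree $n$ with all second quotients in $[\alpha,\beta]$ is hyperbolic. The problem of finding these intervals goes back to \cite{KLV}, where it was shown that $[\alpha,\frac{0.95}{2\sqrt\alpha-\alpha}]$ is one for $n=\infty$ and $3.43\le\alpha<4$. Nguyen and Vishnyakova \cite{NV3} formulated the general problem and proved, for $4\le n\le\infty$, the sufficient condition
\begin{equation}\label{eq:NV}
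	1+\sqrt5\le\alpha<4,\qquad \beta\le\frac8{\alpha(4-\alpha)}.
\end{equation}

The proofs of such criteria rely on a few terms of the series dominating the rest, which requires the quotients to be fairly large. Our first result needs no hypothesis of this kind, and it allows a different interval for each quotient.

\begin{theorem}\label{thm:box}
Let $2\le n\le\infty$ and $0<\alpha_k\le\beta_k$ for $2\le k\le n$. Suppose that the two positive series $f$ and $h$ of degree $n$ with second quotients
\begin{equation*}
	(\alpha_2,\beta_3,\alpha_4,\beta_5,\ldots)\qquad\text{and}\qquad(\beta_2,\alpha_3,\beta_4,\alpha_5,\ldots)
\end{equation*}
are hyperbolic. Let $g$ be a positive series of degree $n$ with $\alpha_k\le q_k(g)\le\beta_k$ for all $k$.
\begin{enumerate}
	\item The series $g$ is hyperbolic.
	\item If $n<\infty$, then $r_k(g)$ lies between $r_k(f)$ and $r_k(h)$ for every $k$.
\end{enumerate}
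\end{theorem}

\begin{remark*}
The hypothesis is clearly necessary for {\rm(1)}. The shape of the statement is that of Kharitonov's theorem \cite{Kh} on boxes of stable polynomials. There the box is taken in the coefficients, on which the polynomial depends linearly.
\end{remark*}

The same method compares the second quotients of two hyperbolic series with the ratios of their zeros. For a real sequence $v$, let $V(v)$ be its number of sign changes, where zero entries are ignored.

\begin{theorem}\label{thm:signs}
Let $f$ and $h$ be hyperbolic of the same degree $2\le n\le\infty$, both with $\gamma=0$ in \eqref{eq:LP}. Then
\begin{equation*}
	V\left((q_k(f)-q_k(h))_{k}\right)\le V\left((r_k(f)-r_k(h))_{k}\right).
\end{equation*}
\end{theorem}

We return to Hutchinson intervals. To describe them, we use the sections
\begin{equation*}
	\Theta_n(x;\alpha,\beta):=\sum_{k=0}^n\alpha^{-\left\lfloor\frac{k^2}4\right\rfloor}\beta^{-\left\lfloor\frac{(k-1)^2}4\right\rfloor}(-x)^k
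\end{equation*}
of a two-parameter partial theta function. The second quotients of $\Theta_n(-z;\alpha,\beta)$ are $\alpha,\beta,\alpha,\beta,\ldots$. In this situation one of the two conditions in Theorem~\ref{thm:box} implies the other.

\begin{theorem}\label{thm:intervals}
For $4\le n\le\infty$ and $1<\alpha\le\beta$, the following are equivalent:
\begin{enumerate}
	\item The interval $[\alpha,\beta]$ is a Hutchinson interval in degree $n$.
	\item The series $\Theta_n(-z;\alpha,\beta)$ is hyperbolic.
	\item We have $\alpha\ge3$, and $\Theta_n(x;\alpha,\beta)\le0$ for some $x\in[1,\alpha]$.
\end{enumerate}
\end{theorem}

Let $\kappa_n$ be the least $\alpha$ for which $\Theta_n(-z;\alpha,\alpha)$ is hyperbolic. These constants were studied in \cite{KLV}; in particular $\kappa_4=1+\sqrt5$ and $\kappa_\infty=q_\infty$. We obtain the following classification.

\begin{corollary}\label{cor:B}
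Let $4\le n\le\infty$. For $\kappa_n\le\alpha<4$, there is a unique number $B_n(\alpha)\ge\alpha$ with
\begin{equation*}
	\min_{1\le x\le\alpha}\Theta_n(x;\alpha,B_n(\alpha))=0.
\end{equation*}
The Hutchinson intervals in degree $n$ are exactly the intervals $[\alpha,\beta]$ with $\alpha\ge4$, together with those with $\kappa_n\le\alpha<4$ and $\beta\le B_n(\alpha)$. Moreover, for $1+\sqrt5\le\alpha<4$, we have
\begin{equation}\label{eq:chain}
	\frac8{\alpha(4-\alpha)}=B_4(\alpha)<B_6(\alpha)<\ldots<B_\infty(\alpha)<\ldots<B_7(\alpha)<B_5(\alpha).
\end{equation}
\end{corollary}

\begin{remarks*}\hspace{0cm}
\begin{enumerate}
	\item Thus \eqref{eq:NV} is optimal in degree four and in no higher degree. It is nevertheless numerically close to the exact answer (see Section~{\rm\ref{sec:examples}}).
	\item Nguyen and Vishnyakova \cite{NV3} pointed out the role of alternating quotients in this problem. For the single function $\Theta_\infty$ with $\alpha<\beta$, they proved in \cite{NV2} that hyperbolicity is equivalent to taking a nonpositive value on $[0,\alpha]$. We do not use that result. Our sign estimates in Section~{\rm\ref{sec:intervals}} follow the approach of \cite{Hu,NV3}.
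\end{enumerate}
\end{remarks*}

Section~\ref{sec:prelim} collects facts about totally positive matrices and about the heat flow on hyperbolic series. Theorems~\ref{thm:box} and~\ref{thm:signs} are proved in Section~\ref{sec:box}, and Theorem~\ref{thm:intervals} and Corollary~\ref{cor:B} in Section~\ref{sec:intervals}. We close with examples in Section~\ref{sec:examples} and with open questions in Section~\ref{sec:questions}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Totally positive matrices}
We call a real matrix \emph{totally positive} if all of its minors are strictly positive. By Fekete's criterion \cite[Chapter~2]{Pi}, it suffices to check the minors formed from consecutive rows and consecutive columns.

On $\R^m$ we use the partial order
\begin{equation*}
	y\preceq y'\quad:\Longleftrightarrow\quad(-1)^{k-1}(y'_k-y_k)\ge0\quad\text{for }1\le k\le m,
\end{equation*}
and we write $y\prec y'$ if all $m$ inequalities are strict. The first two parts of the next lemma follow from Cramer's rule, and the third from multilinearity of the determinant.

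\begin{lemma}\label{lem:linear}
Let $J$ be a totally positive matrix.
\begin{enumerate}
	\item If $J$ is square, $d\succeq0$, and $d\ne0$, then $J^{-1}d\succ0$.
	\item If $J$ has size $m\times(m+1)$, then its maximal minors, taken with alternating signs, form a vector $w\succ0$ with $Jw=0$.
	\item Let $I_1,\ldots,I_r$ be nonempty sets of column indices with $\max I_\nu<\min I_{\nu+1}$. For each $\nu$, form a combination of the columns in $I_\nu$ with positive coefficients. Then the matrix with these $r$ columns is totally positive.
\end{enumerate}
\end{lemma}

We also use two classical determinants. Let $e_k$ denote the $k$-th elementary symmetric polynomial, with $e_0=1$ and $e_k=0$ for $k<0$, and let a hat mark an omitted variable. Then
\begin{equation}\label{eq:vandermonde}
	\det\left(e_{a-1}(\eta_1,\ldots,\widehat{\eta_b},\ldots,\eta_r)\right)_{1\le a,b\le r}=\prod_{a<b}(\eta_a-\eta_b).
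\end{equation}
Moreover, for $\zeta_1,\ldots,\zeta_N>0$ and $0\le\ell\le N$, we have
\begin{equation}\label{eq:schur}
	\det\left(e_{\ell+a-b}(\zeta_1,\ldots,\zeta_N)\right)_{0\le a,b\le r}>0.
\end{equation}
Indeed, by the dual Jacobi--Trudi identity \cite[Chapter~I, (3.5)]{Ma}, this determinant is the Schur polynomial of a rectangle with $\ell$ rows and $r+1$ columns.

\subsection{Hyperbolic series and the heat flow}
We say that a positive series is \emph{normalized} if $a_0=a_1=1$. This can always be arranged without changing the $q_k$, the $r_k$, or hyperbolicity.

\begin{lemma}\label{lem:closed}
If a positive series is the coefficientwise limit of normalized hyperbolic series, then it is hyperbolic.
\end{lemma}
\begin{proof}
By \eqref{eq:LP}, a normalized hyperbolic series is bounded in absolute value by $e^{|z|}$. Hence the convergence is locally uniform. The Laguerre--P\'olya class of type I is closed under such limits \cite[Chapter~VIII]{Le}.
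\end{proof}

For a normalized positive series $f$ and $s\ge0$, put
\begin{equation}\label{eq:flow}
	f_s(z):=\sum_{k}a_ke^{-sk(k-1)}z^k,\qquad\text{so that}\qquad q_k(f_s)=e^{2s}q_k(f).
\end{equation}
The following lemma is well known. Its first claim is a theorem of Laguerre \cite[Chapter~VIII]{Le}, and the argument for the second is familiar from work on the de Bruijn--Newman constant (compare \cite{CSV}).

\begin{lemma}\label{lem:heat}
If $f$ is hyperbolic, then so is $f_s$ for every $s\ge0$. For $s>0$, the zeros of $f_s$ are simple.
\end{lemma}
\begin{proof}
We prove the second claim. The function $F(s,x):=f_s(-e^{x-s})=\sum_k(-1)^ka_ke^{kx-sk^2}$ satisfies $\partial_sF=-\partial_x^2F$. Suppose that $F(s,\cdot)$ has a real zero $x_0$ of order $r\ge2$ for some $s>0$. By Taylor expansion, there is a constant $c\ne0$ such that, locally uniformly in $x$,
\begin{equation*}
	\lim_{\varepsilon\to0}\varepsilon^{-r}F\left(s-\varepsilon^2,x_0+\varepsilon x\right)=c\sum_{2j+\ell=r}\frac{x^\ell}{j!\,\ell!}.
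\end{equation*}
The squares of the zeros of this polynomial sum to $-2r(r-1)<0$, so one of its zeros is nonreal. By Hurwitz's theorem, $f_{s-\varepsilon^2}$ has a nonreal zero for small $\varepsilon>0$. This contradicts the first claim.
\end{proof}

The next lemma lets us pass from entire functions to polynomials without disturbing finitely many quotients.

\begin{lemma}\label{lem:approx}
Let $f$ be normalized and hyperbolic of infinite degree, and let $s>0$ and $m\in\N$. For all large $N$, there is a polynomial of degree $N$ with simple negative zeros which agrees with $f_s$ up to and including the term $z^{m+1}$.
\end{lemma}
\begin{proof}
The function $f_s$ has order zero and is not a polynomial. By Lemma~\ref{lem:heat}, it therefore equals $\prod_{i\ge1}(1+\xi_iz)$ with $\xi_1>\xi_2>\ldots>0$. Taking the logarithm shows that its coefficients up to $z^{m+1}$ are determined by the power sums $\sum_i\xi_i^j$ with $1\le j\le m+1$.

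Removing the factors with $i>N$ changes these sums by amounts which tend to zero as $N\to\infty$. The map which sends $m+1$ numbers to their first $m+1$ power sums is a local diffeomorphism at $(\xi_1,\ldots,\xi_{m+1})$, since its Jacobian is a nonzero multiple of a Vandermonde determinant. So for large $N$ the change can be undone by a small perturbation of $\xi_1,\ldots,\xi_{m+1}$, which keeps all $N$ numbers positive and distinct.
\end{proof}

\section{Proofs of Theorems~\ref{thm:box} and~\ref{thm:signs}}\label{sec:box}
We first show that the logarithms of the second quotients depend on the logarithms of the ratios of zeros through a totally positive Jacobian matrix. We then draw global conclusions from this local property.

\subsection{The Jacobian matrix}
Let $2\le n<\infty$ and $u\in(0,\infty)^{n-1}$. Set $\xi_i:=\exp(-\sum_{j<i}u_j)$, so that $\xi_1>\ldots>\xi_n$, and write
\begin{equation*}
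	f(z):=\prod_{i=1}^n(1+\xi_iz)=\sum_{k=0}^ne_kz^k.
\end{equation*}
Then $u_j=\log r_{j+1}(f)$. We define $Q^{(n)}\colon(0,\infty)^{n-1}\to\R^{n-1}$ by
\begin{equation*}
	Q_k^{(n)}(u):=\log q_{k+1}(f)=2\log e_k-\log e_{k-1}-\log e_{k+1}.
\end{equation*}

\begin{proposition}\label{prop:jacobian}
The Jacobian matrix of $Q^{(n)}$ is totally positive at every point.
\end{proposition}
\begin{proof}
Define
\begin{equation*}
	\pi_{k,i}:=\frac{\partial\log e_k}{\partial\log\xi_i}\quad(0\le k\le n),\qquad P_{k,i}:=\pi_{k,i}-\pi_{k-1,i}\quad(1\le k\le n),\qquad C_{k,j}:=\sum_{i>j}P_{k,i}.
\end{equation*}
Since $e_k$ is homogeneous of degree $k$, we have $C_{k,0}=1$. By the chain rule,
\begin{equation}\label{eq:JC}
	\frac{\partial Q_k^{(n)}}{\partial u_j}=C_{k+1,j}-C_{k,j}.
\end{equation}

We first show that the minor $M$ of $P$ with rows $k,\ldots,k+r-1$ and columns $i_1<\ldots<i_r$ is positive. Put $\eta_b:=\xi_{i_b}$. Subtracting consecutive rows shows that $M$ equals the determinant with rows $(1,\pi_{\ell,i_1},\ldots,\pi_{\ell,i_r})$ for $k-1\le\ell\le k+r-1$. If we multiply row $\ell$ by $e_\ell$, then it becomes the list of the coefficients of $z^\ell$ in
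\begin{equation}\label{eq:columns}
	f(z),\quad\frac{\eta_1z}{1+\eta_1z}f(z),\quad\ldots,\quad\frac{\eta_rz}{1+\eta_rz}f(z).
\end{equation}

Let $\zeta$ be the list of the remaining $n-r$ numbers $\xi_i$, and put $p(z):=\prod_b(1+\eta_bz)$. The polynomials \eqref{eq:columns} are the products of $\sum_\ell e_\ell(\zeta)z^\ell$ with $p(z)$ and with the $\frac{\eta_bz}{1+\eta_bz}p(z)$, all of which have degree $r$. Thus our matrix is a Toeplitz matrix times the square coefficient matrix of these $r+1$ polynomials. The first row of the latter is $(1,0,\ldots,0)$, and \eqref{eq:vandermonde} evaluates its determinant. We obtain
\begin{equation*}
	e_{k-1}\cdots e_{k+r-1}\,M=\det\left(e_{k-1+a-b}(\zeta)\right)_{0\le a,b\le r}\,\prod_{b=1}^r\eta_b\prod_{a<b}(\eta_a-\eta_b).
\end{equation*}
As $0\le k-1\le n-r$, the right-hand side is positive by \eqref{eq:schur}.

Now consider the minor of \eqref{eq:JC} with rows $k,\ldots,k+r-1$ and columns $j_1<\ldots<j_r$. Since $C_{\ell,0}=1$, it equals the minor of $C$ with rows $k,\ldots,k+r$ and columns $0,j_1,\ldots,j_r$. Subtract from each column except the last the one following it, and expand by multilinearity. The result is the sum of the minors of $P$ with rows $k,\ldots,k+r$ and columns $i_0,\ldots,i_r$ satisfying
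\begin{equation*}
	1\le i_0\le j_1<i_1\le j_2<\ldots\le j_r<i_r\le n.
\end{equation*}
This sum is nonempty and its terms are positive. Fekete's criterion finishes the proof.
\end{proof}

\subsection{Totally positive maps}
A \emph{box} is a product of compact intervals of positive length. We call a map $\Phi$ from a box $K\subset\R^N$ to $\R^m$ \emph{totally positive} if it is smooth in a neighborhood of $K$ and its Jacobian matrix $J(u)$ is totally positive for all $u\in K$. Deleting components of $\Phi$ preserves this property.

We repeatedly use the following construction. Let $a\ne b$ be points of $K$, and put $r:=V(b-a)+1$. Split the indices $j$ with $a_j\ne b_j$ into $r$ successive groups $I_1,\ldots,I_r$, on each of which $b_j-a_j$ has constant sign. Define $\iota\colon[0,1]^r\to K$ by
\begin{equation*}
	\iota(t)_j:=\begin{cases}\min(a_j,b_j)+t_\nu|b_j-a_j|&\text{if }j\in I_\nu,\\ a_j&\text{if }a_j=b_j.\end{cases}
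\end{equation*}
By Lemma~\ref{lem:linear}~(3), the map $\Phi\circ\iota$ is totally positive. It takes the values $\Phi(a)$ and $\Phi(b)$ at two distinct vertices of $[0,1]^r$. We call it the \emph{reduction of $\Phi$ along $a$ and $b$}.

An average of totally positive matrices need not be totally positive, so the linear theory cannot simply be integrated along a segment. Instead we use induction on the dimension, as Gale and Nikaid\^o \cite{GN} do in their univalence theorem.

\begin{lemma}\label{lem:induction}
Let $K\subset\R^m$ be a box and let $a,b\in K$.
\begin{enumerate}
	\item If $\Phi\colon K\to\R^m$ is totally positive and $\Phi(a)\preceq\Phi(b)$, then $a=b$ or $a\prec b$. In particular, $\Phi$ is injective.
	\item If $\Phi\colon K\to\R^m$ is totally positive and $\Phi(a)\preceq y\preceq\Phi(b)$, then there is a smooth path $u\colon[0,1]\to K$ with $u(0)=a$ and $\Phi(u(t))=(1-t)\Phi(a)+ty$.
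	\item If $\Phi\colon K\to\R^{m+1}$ is totally positive and $\Phi(a)\preceq\Phi(b)$, then $a=b$.
\end{enumerate}
\end{lemma}
\begin{proof}
We assume that (3) holds in all dimensions less than $m$. For $m=1$ this assumption is empty.

(1) Let $a\ne b$ and $r:=V(b-a)+1$. If $r<m$, then the first $r+1$ components of the reduction along $a$ and $b$ contradict (3) in dimension $r$. Hence $r=m$. Since this applies to any pair of points, we have shown that, for $v,v'\in K$,
\begin{equation}\label{eq:dichotomy}
	v\ne v'\quad\text{and}\quad\Phi(v)\preceq\Phi(v')\qquad\Longrightarrow\qquad v\prec v'\quad\text{or}\quad v'\prec v.
\end{equation}

It remains to exclude $b\prec a$. In that case, fix $d\succ0$ and solve $u'=-J(u)^{-1}d$ with $u(0)=a$. By Lemma~\ref{lem:linear}~(1), every coordinate of $u(t)$ moves strictly towards the corresponding coordinate of $b$. So the path stays in $K$ as long as $b\prec u(t)$. We have $\Phi(u(t))=\Phi(a)-td$, and $\Phi$ is bounded on $K$. Hence there is a first time $t>0$ at which $u(t)$ and $b$ share a coordinate. At this time $\Phi(u(t))\prec\Phi(b)$, and in particular $u(t)\ne b$. This contradicts \eqref{eq:dichotomy}.

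(2) We may assume that $d:=y-\Phi(a)\ne0$. Then $a\prec b$ by (1). Solve $u'=J(u)^{-1}d$ with $u(0)=a$. Again every coordinate moves strictly towards $b$, so the path exists and stays in $K$ until it first shares a coordinate with $b$. Suppose that this happens at a time $t\le1$. Then
\begin{equation*}
	\Phi(u(t))=\Phi(a)+td\preceq y\preceq\Phi(b),
\end{equation*}
and (1) forces $u(t)=b$. It follows that $\Phi(a)+td=y$, that is, $t=1$. Thus the path exists on all of $[0,1]$.

(3) Suppose that $a\ne b$, and let $\Psi$ consist of the first $m$ components of $\Phi$. Then $d:=\Psi(b)-\Psi(a)$ satisfies $d\succeq0$, and $d\ne0$ by (1). By (2) and the injectivity of $\Psi$, there is a path $u$ from $a$ to $b$ with $(\Psi\circ u)'=d$. For each $t$, Lemma~\ref{lem:linear}~(2) applied to the transpose of $J(u(t))$ gives a vector $w\succ0$ with
\begin{equation*}
	\sum_{k=1}^mw_kd_k+w_{m+1}(\Phi_{m+1}\circ u)'(t)=0.
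\end{equation*}
The sum is positive and $w_{m+1}$ has sign $(-1)^m$. Hence $(-1)^m(\Phi_{m+1}\circ u)'<0$ throughout. Integrating gives $(-1)^m(\Phi_{m+1}(b)-\Phi_{m+1}(a))<0$, which contradicts $\Phi(a)\preceq\Phi(b)$.
\end{proof}

We can now allow arbitrary dimensions. For linear maps, part (1) below is the classical variation diminishing property \cite[Chapter~3]{Pi}.

\begin{proposition}\label{prop:maps}
Let $K\subset\R^N$ be a box, let $\Phi\colon K\to\R^m$ be totally positive, and let $a,b\in K$.
\begin{enumerate}
	\item We have $V(\Phi(b)-\Phi(a))\le V(b-a)$.
	\item If $\Phi(a)\preceq y\preceq\Phi(b)$, then $y\in\Phi(K)$.
\end{enumerate}
\end{proposition}
\begin{proof}
In both parts we may assume that $\Phi(a)\ne\Phi(b)$.

(1) Let $r:=V(b-a)+1$. If the claim fails, then $\Phi(b)-\Phi(a)$ has $r+1$ nonzero entries with alternating signs. Keep only these components and take the reduction along $a$ and $b$. After interchanging $a$ and $b$ if necessary, this contradicts Lemma~\ref{lem:induction}~(3).

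(2) By compactness, we may replace $(a,b)$ by a pair in $K^2$ with the same two images for which $\sum_j|b_j-a_j|$ is minimal. We claim that $r:=V(b-a)+1$ is then at most $m$.

Otherwise, choose $m+1$ indices at which $b-a$ has nonzero entries with alternating signs. Apply Lemma~\ref{lem:linear}~(2) to the corresponding columns of $J(u)$. After a change of sign if necessary, we obtain a smooth vector field which is supported on these indices, has the same signs there as $b-a$, and lies in the kernel of $J(u)$. Moving $a$ along this field for a short time keeps it in $K$ and preserves $\Phi(a)$, but decreases $\sum_j|b_j-a_j|$. This proves the claim.

If $r<m$, then the first $r+1$ components of the reduction along $a$ and $b$ contradict Lemma~\ref{lem:induction}~(3). Hence $r=m$, and Lemma~\ref{lem:induction}~(2) applied to the reduction shows that $y\in\Phi(K)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:box}}
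\begin{proof}[Proof of Theorem~\ref{thm:box}]
We normalize $f$, $g$, and $h$, and we write $y(f):=(\log q_2(f),\log q_3(f),\ldots)$. The hypothesis on the quotients says that $y(f)\preceq y(g)\preceq y(h)$. By \eqref{eq:flow}, for every $s>0$ we also have
\begin{equation}\label{eq:order}
	y(f_s)\preceq y(g_s)\preceq y(h_s).
\end{equation}

First let $n<\infty$. By Lemma~\ref{lem:heat}, the zeros of $f_s$ and $h_s$ are negative and simple. Hence $y(f_s)=Q^{(n)}(a)$ and $y(h_s)=Q^{(n)}(b)$, where $a$ and $b$ list the logarithms of the ratios of their zeros. Choose a box $K\subset(0,\infty)^{n-1}$ containing $a$ and $b$. By \eqref{eq:order} and Propositions~\ref{prop:jacobian} and~\ref{prop:maps}~(2), we have $y(g_s)=Q^{(n)}(u)$ for some $u\in K$. Since the second quotients determine a polynomial up to scaling, $g_s$ is hyperbolic with $\log r_{j+1}(g_s)=u_j$. Moreover, Lemma~\ref{lem:induction}~(1) gives $a\preceq u\preceq b$. Both claims follow on letting $s\to0$.

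Now let $n=\infty$. Fix $m\in\N$ and put $s:=\frac1m$. By Lemma~\ref{lem:approx}, there are two polynomials of a common degree $N>m$ with simple negative zeros whose first $m$ second quotients are those of $f_s$ and of $h_s$, respectively. Apply Proposition~\ref{prop:maps}~(2) to the first $m$ components of $Q^{(N)}$. In view of \eqref{eq:order}, we obtain a normalized hyperbolic polynomial which has the same first $m$ second quotients as $g_s$. It therefore agrees with $g_s$ up to and including the term $z^{m+1}$. As $m\to\infty$, these polynomials converge coefficientwise to $g$. By Lemma~\ref{lem:closed}, $g$ is hyperbolic.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:signs}}
\begin{proof}[Proof of Theorem~\ref{thm:signs}]
For polynomials with simple zeros, the claim follows from Propositions~\ref{prop:jacobian} and~\ref{prop:maps}~(1), because the logarithm is increasing.

In general, keep only the first $N$ factors in the products \eqref{eq:LP} for $f$ and $h$, where $N=n$ if $n$ is finite, and multiply each $\xi_i$ by $(1-\varepsilon)^i$. The resulting polynomials have simple zeros. All of their ratios $r_k$ have been multiplied by the same constant, so the right-hand side of the claimed inequality has not increased. Each of their second quotients tends to the original one as $\varepsilon\to0$ and $N\to n$. Hence any finite set of sign changes of $(q_k(f)-q_k(h))_k$ is eventually present for the polynomials, and the theorem follows.
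\end{proof}

\section{Proofs of Theorem~\ref{thm:intervals} and Corollary~\ref{cor:B}}\label{sec:intervals}

\subsection{Comparing sections}
We begin with three elementary inequalities.

\begin{lemma}\label{lem:sections}
Let $3\le\alpha\le\beta$ and $1\le x\le\alpha$, and abbreviate $\Theta_d:=\Theta_d(x;\alpha,\beta)$.
\begin{enumerate}
	\item We have $\Theta_3<\Theta_5<\ldots<\Theta_\infty<\ldots<\Theta_6<\Theta_4$.
	\item For every $d$, we have $\Theta_d(x;\beta,\alpha)\le\Theta_d$.
	\item For $3\le d\le\infty$, we have $\frac{\partial}{\partial\beta}\Theta_d>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Theta_d=\sum_{k=0}^d(-1)^kc_k$ with $c_k>0$. For $k\ge2$ we have
\begin{equation*}
	\frac{c_{k+1}}{c_k}=\frac{x}{q_2\cdots q_{k+1}}\le\frac13,
\end{equation*}
where $q_2,q_3,\ldots$ is the sequence $\alpha,\beta,\alpha,\ldots$. This gives (1).

Interchanging $\alpha$ and $\beta$ multiplies $c_k$ by $(\alpha/\beta)^{\lfloor k/2\rfloor}$. Thus $c_0-c_1$ is unchanged. For $i\ge1$, the positive difference $c_{2i}-c_{2i+1}$, or a final unpaired term $c_{2i}$, is multiplied by $(\alpha/\beta)^i\le1$. This gives (2).

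Finally, we have
\begin{equation*}
	\beta\frac{\partial}{\partial\beta}\Theta_d=\sum_{k=3}^d(-1)^{k+1}\left\lfloor\frac{(k-1)^2}4\right\rfloor c_k.
\end{equation*}
The integer factors $1,2,4,6,9,\ldots$ at most double at each step. Hence this is an alternating sum with strictly decreasing terms, the first of which is positive.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:intervals}}
\begin{proof}[Proof of Theorem~\ref{thm:intervals}]
Clearly (1) implies (2). To deduce (3) from (2), we use power sums of the reciprocal zeros, as Nguyen and Vishnyakova do in \cite{NV1}. Write $\Theta_n(-z;\alpha,\beta)$ in the form \eqref{eq:LP} and put $p_j:=\sum_i\xi_i^j$. The Taylor coefficients of its logarithm give
\begin{equation*}
	p_1\le1,\qquad p_2=1-\frac2\alpha,\qquad p_3=1-\frac3\alpha+\frac3{\alpha^2\beta}.
\end{equation*}
By the Cauchy--Schwarz inequality, $p_2^2\le p_1p_3\le p_3$. Therefore
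\begin{equation*}
	0\le\alpha^2\left(p_3-p_2^2\right)=\alpha-4+\frac3\beta\le\frac{(\alpha-1)(\alpha-3)}\alpha,
\end{equation*}
and so $\alpha\ge3$. In particular $p_2>0$, so the product in \eqref{eq:LP} is nonempty. We have $1\ge\xi_1\ge\xi_1p_1\ge p_2\ge\frac1\alpha$. Thus $\xi_1^{-1}$ is a zero of $\Theta_n(x;\alpha,\beta)$ in $[1,\alpha]$.

Now assume (3), and fix $x_0\in[1,\alpha]$ with $\Theta_n(x_0;\alpha,\beta)\le0$. We first treat $n<\infty$. By Theorem~\ref{thm:box}, it suffices to show that
\begin{equation*}
	F(x)=\sum_{k=0}^n(-1)^ka_kx^k
\end{equation*}
has $n$ real zeros whenever $F$ is one of $\Theta_n(x;\alpha,\beta)$ and $\Theta_n(x;\beta,\alpha)$. Let $q_k\in\{\alpha,\beta\}$ be the second quotients of $F(-z)$ and put $\rho_k:=a_{k-1}/a_k$, so that $\rho_k=q_k\rho_{k-1}$.

Let $1\le j\le\frac n2$, and set $x_j:=\rho_jx_0\in[\rho_j,\rho_{j+1}]$ and $t_k:=a_kx_j^k$. With $d:=n-j+1\ge3$, we have
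\begin{equation}\label{eq:split}
	\frac{(-1)^{j-1}F(x_j)}{t_{j-1}}=\Theta_d(x_0;q_{j+1},q_{j+2})-\frac{t_{j-2}-t_{j-3}+\ldots\pm t_0}{t_{j-1}},
\end{equation}
where the last fraction is absent for $j=1$. In that case, Lemma~\ref{lem:sections}~(2) gives $F(x_1)\le0$.

For $j\ge2$, parts (1) and (2) of Lemma~\ref{lem:sections} and the assumption $n\ge4$ yield
\begin{equation*}
	\Theta_d(x_0;q_{j+1},q_{j+2})\le\Theta_4(x_0;\alpha,\beta)=\Theta_5(x_0;\alpha,\beta)+\frac{x_0^5}{\alpha^6\beta^4}\le\Theta_n(x_0;\alpha,\beta)+\frac1{\alpha\beta^4}\le\frac1{\alpha\beta^4}.
\end{equation*}
On the other hand, $t_{j-2}/t_{j-1}=(q_jx_0)^{-1}\ge(\alpha\beta)^{-1}$, and $t_{k-1}\le\frac13t_k$ for $1\le k\le j-1$. So the last fraction in \eqref{eq:split} is at least $\frac2{3\alpha\beta}$, which exceeds $\frac1{\alpha\beta^4}$. Hence $(-1)^jF(x_j)>0$.

The reversed polynomial $(-x)^nF(1/x)$ is, up to scaling, again one of our two polynomials. Applying the same argument to it covers $\frac n2<j\le n-1$. Altogether we obtain points $x_j\in[\rho_j,\rho_{j+1}]$ with
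\begin{equation*}
	(-1)^jF(x_j)\ge0\quad(1\le j\le n-1),\qquad (-1)^jF(x_j)>0\quad(2\le j\le n-2).
\end{equation*}
Since $F(0)>0$, $F(x_1)\le0$, and $F(x_2)>0$, there are at least two zeros in $(0,x_2)$, counted with multiplicity. In the same way there are two in $(x_{n-2},\infty)$. Each of the $n-4$ intervals $(x_j,x_{j+1})$ with $2\le j\le n-3$ contains a further zero. This proves (1) for finite $n$.

If $n=\infty$, then Lemma~\ref{lem:sections}~(1) shows that (3) also holds in every odd degree $N\ge5$. So for a positive series with second quotients in $[\alpha,\beta]$, all sections of these degrees are hyperbolic. Lemma~\ref{lem:closed} now gives (1).
\end{proof}

\subsection{Proof of Corollary~\ref{cor:B}}
\begin{proof}[Proof of Corollary~\ref{cor:B}]
The case $\alpha\ge4$ is Hutchinson's theorem. A Hutchinson interval $[\alpha,\beta]$ must satisfy $\alpha\ge\kappa_n$, since it contains the constant sequence $\alpha$. Note also that $\kappa_n\ge3$ by Theorem~\ref{thm:intervals}.

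Let $\kappa_n\le\alpha<4$, and for $\beta\ge\alpha$ put $\mu_n(\beta):=\min_{1\le x\le\alpha}\Theta_n(x;\alpha,\beta)$. By \eqref{eq:flow} and Lemma~\ref{lem:heat}, the series $\Theta_n(-z;\alpha,\alpha)$ is hyperbolic, so $\mu_n(\alpha)\le0$ by Theorem~\ref{thm:intervals}. The function $\mu_n$ is continuous, and it is strictly increasing by Lemma~\ref{lem:sections}~(3). As $\beta\to\infty$, it tends to
\begin{equation*}
	\min_{1\le x\le\alpha}\left(1-x+\frac{x^2}\alpha\right)=1-\frac\alpha4>0.
\end{equation*}
Thus $\mu_n$ has a unique zero $B_n(\alpha)$, and the classification follows from Theorem~\ref{thm:intervals}.

For \eqref{eq:chain}, observe that
\begin{equation*}
	\Theta_4(x;\alpha,\beta)=\left(1-\frac x2+\frac{x^2}{\alpha^2\beta}\right)^2+\left(\frac1\alpha-\frac14-\frac2{\alpha^2\beta}\right)x^2.
\end{equation*}
This has no real zeros if $\beta>\frac8{\alpha(4-\alpha)}$. Together with the sufficient condition \eqref{eq:NV} of \cite{NV3}, this determines $B_4(\alpha)$. The inequalities follow from Lemma~\ref{lem:sections}~(1) and the monotonicity of the $\mu_n$.
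\end{proof}

\section{Examples}\label{sec:examples}

The quartics
\begin{align*}
	\left(1+\sqrt6z+z^2\right)^2&=1+2\sqrt6z+8z^2+2\sqrt6z^3+z^4,\\
	(1+z)^2\left(1+3z+z^2\right)&=1+5z+8z^2+5z^3+z^4
\end{align*}
are hyperbolic, with second quotients $(3,\frac83,3)$ and $(\frac{25}8,\frac{64}{25},\frac{25}8)$. By Theorem~\ref{thm:box}, a quartic with positive coefficients therefore has only real zeros if
\begin{equation*}
	3\le q_2\le\frac{25}8,\qquad\frac{64}{25}\le q_3\le\frac83,\qquad3\le q_4\le\frac{25}8.
\end{equation*}
All of these quotients are smaller than $q_\infty$.

For $r>1$, Euler's product $\prod_{i\ge0}(1+r^{-i}z)$ has constant ratios $r_k=r$, and its second quotients are $\frac{r^k-1}{r^{k-1}-1}$. Now let $f$ be hyperbolic of infinite degree with $\gamma=0$, and suppose that $r_k(f)$ is monotone in $k$. Then Theorem~\ref{thm:signs} shows that, for every $r>1$, the sequence
\begin{equation*}
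	q_k(f)-\frac{r^k-1}{r^{k-1}-1}\qquad(k\ge2)
\end{equation*}
changes sign at most once.

Finally, for $\alpha=\frac72$ the condition \eqref{eq:NV} allows $\beta\le\frac{32}7=4.5714\ldots$, whereas $B_\infty(\frac72)\approx4.573$. Corollary~\ref{cor:B} also covers the range $q_\infty\le\alpha<1+\sqrt5$, to which \eqref{eq:NV} does not apply.

\section{Questions for future research}\label{sec:questions}
Our results suggest the following problems.
\begin{enumerate}
	\item Generating functions of general P\'olya frequency sequences may also contain factors $(1-\delta z)^{-1}$ with $\delta>0$. Does Theorem~\ref{thm:box}~(1) hold for this larger class?
	\item Is there an analogue of Theorem~\ref{thm:box} for polynomials whose zeros lie in the left half-plane, with a number of test polynomials that does not depend on the degree?
	\item Suppose that $n=\infty$ in Theorem~\ref{thm:box} and that $\alpha_k<\beta_k$ for all $k$. How quickly can $\alpha_k$ tend to $1$, and how large can $\beta_k-\alpha_k$ then be?
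\end{enumerate}

\begin{thebibliography}{99}

\bibitem{CSV} G. Csordas, W. Smith, and R. Varga, \emph{Lehmer pairs of zeros, the de Bruijn--Newman constant $\Lambda$, and the Riemann hypothesis}, Constr. Approx. \textbf{10} (1994), 107--129.

\bibitem{GN} D. Gale and H. Nikaid\^o, \emph{The Jacobian matrix and global univalence of mappings}, Math. Ann. \textbf{159} (1965), 81--93.

\bibitem{Hu} J. Hutchinson, \emph{On a remarkable class of entire functions}, Trans. Amer. Math. Soc. \textbf{25} (1923), 325--332.

\bibitem{KLV} O. Katkova, T. Lobova, and A. Vishnyakova, \emph{On power series having sections with only real zeros}, Comput. Methods Funct. Theory \textbf{3} (2003), 425--441.

\bibitem{Kh} V. Kharitonov, \emph{Asymptotic stability of an equilibrium position of a family of systems of linear differential equations}, Differ. Uravn. \textbf{14} (1978), 2086--2088.

\bibitem{KS} V. Kostov and B. Shapiro, \emph{Hardy--Petrovitch--Hutchinson's problem and partial theta function}, Duke Math. J. \textbf{162} (2013), 825--861.

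\bibitem{Le} B. Levin, \emph{Distribution of zeros of entire functions}, revised edition, Transl. Math. Monogr. \textbf{5}, American Mathematical Society, 1980.

\bibitem{Ma} I. Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem{NV1} T. H. Nguyen and A. Vishnyakova, \emph{On the necessary condition for entire function with the increasing second quotients of Taylor coefficients to belong to the Laguerre--P\'olya class}, arXiv:1903.09070.

\bibitem{NV2} T. H. Nguyen and A. Vishnyakova, \emph{On the entire functions from the Laguerre--P\'olya I class with non-monotonic second quotients of Taylor coefficients}, arXiv:2107.13061.

\bibitem{NV3} T. H. Nguyen and A. Vishnyakova, \emph{Hutchinson's intervals and entire functions from the Laguerre--P\'olya class}, arXiv:2212.05692.

\bibitem{Pi} A. Pinkus, \emph{Totally positive matrices}, Cambridge Tracts in Math. \textbf{181}, Cambridge University Press, 2010.

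\end{thebibliography}

\end{document}
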